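\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Gaug}{\mathcal{G}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\DeclareMathOperator{\id}{id}
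\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Mantle}{Mantle}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\sVect}{sVect}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fun}{Fun}

\begin{document}
\title[The canonical gauging of the mantle]{A short proof that the canonical gauging of the mantle is a complete invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green and Nikshych proved that almost non-degenerate braided fusion categories form a $2$-groupoid equivalent to that of canonical gauging triples, and that the mantle of a braided fusion category is reductive. We give a simpler proof. In place of a parameterization of the maximal Tannakian subcategories of a gauging, it uses two applications of the dimension formula for centralizers.
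\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Tannakian subcategory $\Rep(G)$ of a braided fusion category $\B$ presents $\B$ as the equivariantization of a $G$-crossed braided category \cite{DGNO}. Green and Nikshych \cite{GN} made this presentation canonical by choosing the \emph{Tannakian radical} $\Rad(\B)=\Rep(G_\B)$, the subcategory common to all maximal Tannakian subcategories. The trivial component of the resulting crossed category is the \emph{mantle} of $\B$. Their main theorem \cite[Theorem 4.18]{GN} says that this construction is a $2$-equivalence from almost non-degenerate braided fusion categories to \emph{canonical gauging triples}. For later uses of the radical see \cite{GGM,Gr}.

The substance of the theorem is the recognition of those crossed categories $\A$ for which $\Rep(G)$ is the radical of $\A^G$. In \cite{GN} this is deduced from a parameterization of all maximal Tannakian subcategories of $\A^G$ \cite[Proposition 3.8]{GN}. That parameterization rests on the Galindo--Jones classification of subcategories of an equivariantization \cite{GJ}, on descending the action of $G$ to a quotient through an equivariant trivialization, and on the fact, from the theory of the core, that all maximal Tannakian subcategories have equal dimension. We know of no other proof.

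Our argument needs none of these. We observe that $\Rep(G)$ lies in the radical exactly when it centralizes every Tannakian subcategory. So one has only to decide whether a single Tannakian subcategory sticks out of the trivial component, and nothing has to be classified. The main new step is to view an imprimitivity datum as a second braiding on a subcategory of $\A^G$. The two braidings agree in the first variable on one subcategory and in the second variable on another. These subcategories have the same dimension, and the second is the Tannakian subcategory we need.

Section~\ref{sec:prelim} fixes the definitions and states the standard facts that we use. Section~\ref{sec:radical} proves the recognition criterion (Corollary~\ref{cor:criterion}). In Section~\ref{sec:invariant} we derive the $2$-equivalence (Theorem~\ref{thm:main}); this last step is formal and has the same inputs as in \cite{GN}. No result of \cite{GN} is used. Two points left implicit in the definitions of \cite{GN} are spelled out in Remarks~\ref{rem:compat} and~\ref{rem:prism}.

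Several ideas have precedents. One implication in Lemma~\ref{lem:test}(ii) is \cite[Proposition 5.7]{GN}, and forming a datum from the image of a maximal Tannakian subcategory is the idea of the second half of \cite[Proposition 3.8]{GN}. The dimension count that follows it is modeled on the comparison of maximal Tannakian subcategories in \cite[Section 5]{DGNO}. Braidings are studied as subcategories of the center in \cite{Ni}. For a category of group representations, Lemma~\ref{lem:two} reflects Davydov's description of braidings by two normal Abelian subgroups in duality \cite{Da}.

\section{Preliminaries}
\label{sec:prelim}

The ground field $k$ is algebraically closed of characteristic zero, and all groups are finite. Associativity and unit constraints, and the structure isomorphisms of tensor functors and actions, are suppressed.

\subsection{Centralizers and Tannakian categories}

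We write $\cP'$ for the centralizer of $\cP$. Any two fusion subcategories $\cP,\Q$ of a braided fusion category satisfy
\begin{equation}
\label{eq:dim}
\FPdim(\cP\cap\Q')\,\FPdim(\Q)=\FPdim(\Q\cap\cP')\,\FPdim(\cP),
\end{equation}
see \cite[Theorem 3.14]{DGNO}. Nested fusion subcategories of equal dimension coincide. A braided fusion category $\B$ is \emph{almost non-degenerate} if $\B'$ is $\Vect$ or $\sVect$, equivalently, if $\B'$ has no non-trivial Tannakian subcategory \cite[Definition 3.25]{DMNO}.

The \emph{image} of a tensor functor consists of the direct summands of its values, and the functor is \emph{surjective} if its image is the whole target. We use two basic facts about Tannakian categories.

\begin{enumerate}
\item[(T1)] The source of a surjective braided tensor functor between braided fusion categories is Tannakian if and only if the target is.
\end{enumerate}
Indeed, one is symmetric if and only if the other is. Deligne's criterion, that each object has a vanishing exterior power \cite[Th\'eor\`eme 7.1]{De}, also passes in both directions.

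\begin{enumerate}
\item[(T2)] Each braided equivalence $\Rep(G)\to\Rep(\tilde G)$ is isomorphic to the transport functor $i_*$ of an isomorphism $i:G\to\tilde G$. The tensor isomorphisms $i_*\to i'_*$ are in bijection with the $g\in G$ such that $i'=i\circ\ad(g)$, the isomorphism being the action of $g^{-1}$.
\end{enumerate}
This restates that the symmetric fiber functor of $\Rep(G)$ is unique up to isomorphism and has automorphism group $G$ \cite{DM}.

\subsection{Crossed categories and gauging}
\label{sec:crossed}

A \emph{$G$-crossed braided fusion category} $\A=\bigoplus_{g\in G}\A_g$ has an action $T$ of $G$ with $T_g(\A_h)=\A_{ghg^{-1}}$ and a crossed braiding $X\ot Y\to T_g(Y)\ot X$, $X\in\A_g$. We allow the grading to be non-faithful. Its equivariantization $\A^G$ consists of the objects $Y$ with isomorphisms $u_g:T_g(Y)\to Y$ such that $u_{gh}=u_gT_g(u_h)$. It is braided and contains $\Rep(G)$. The following is \cite[Theorem 4.44]{DGNO}.

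\begin{enumerate}
\item[(E)] For fixed $G$, the assignment $\A\mapsto\A^G$ is a $2$-equivalence from $G$-crossed braided fusion categories to braided fusion categories with a braided embedding of $\Rep(G)$. In the latter $2$-category, a functor comes with a tensor isomorphism identifying its restriction to $\Rep(G)$ with the given embedding, and natural transformations must respect these identifications. The inverse is de-equivariantization.
\end{enumerate}

Put $\C=\A_1$. For $X\in\A$ and $(Y,u)\in\A^G$, let
\[
c_{X,Y}:X\ot Y\to Y\ot X
\]
be the map that for $X\in\A_g$ is the crossed braiding followed by $u_g\ot\id_X$. It is natural in $X$ with respect to \emph{all} morphisms of $\A$. For $X\in\A^G$ it is the braiding of $\A^G$. For $X\in\C$ it is just the crossed braiding, so it is then defined and natural for all $Y\in\A$.

Every $X\in\A$ is a summand of the equivariant object $\Ind(X)=\bigoplus_g T_g(X)$. The double braiding of $X=\bigoplus_g X_g\in\A^G$ with $V\in\Rep(G)$ acts on $X_g\ot V$ by $\id\ot g$. Hence, if $H\subset G$ is the support of the grading,
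\begin{equation}
\label{eq:cent}
\Rep(G)'=\C^G,\qquad \Rep(G)\cap(\A^G)'=\Rep(G/H).
\end{equation}
Finally, we recall the correspondence of subcategories.

\begin{enumerate}
\item[(S)] The map $\F\mapsto\F^G$ is an order isomorphism from $G$-stable Tannakian subcategories of $\C$ to Tannakian subcategories of $\C^G$ containing $\Rep(G)$.
\end{enumerate}
Indeed, the forgetful functor $\F^G\to\F$ is surjective and braided, so $\F^G$ determines $\F$ and (T1) applies. If $\Rep(G)\subset\U\subset\C^G$ and $\F$ is the image of $\U$ in $\C$, then each $Y\in\F^G$ is a summand of $\Ind(Y)$, hence of $\Ind(X)\cong X\ot\Fun(G,k)$ for some $X\in\U$. Thus $\U=\F^G$.

\subsection{Radical, mantle, and primitivity}

The notions in this subsection come from \cite[Sections 3 and 4]{GN}. Given a braided action of $G$ on $\C$, let $\Rad^G(\C)$ be the intersection of the maximal $G$-stable Tannakian subcategories of $\C$. For the trivial group this is $\Rad(\C)$. The category $\C$ is \emph{$G$-reductive} if $\Rad^G(\C)=\Vect$, and \emph{reductive} if $\Rad(\C)=\Vect$.

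For a braided fusion category $\B$, write $\Rad(\B)=\Rep(G_\B)$ and let $\A_\B$ be the corresponding de-equivariantization of $\B$. By \eqref{eq:cent}, its trivial component is the de-equivariantization of $\Rad(\B)'$, that is, $\Mantle(\B)$.

\begin{definition}
\label{def:datum}
A \emph{Tannakian imprimitivity datum} for $\A$ is a triple $(N,\E,b)$, where
\begin{enumerate}
\item[(1)] $N$ is a non-trivial normal Abelian subgroup of $G$;
\item[(2)] $\E=\bigoplus_{n\in N}\E_n$ is a $G$-stable fusion subcategory of $\A$ with support $N$, and $\E_1$ is a maximal $G$-stable Tannakian subcategory of $\C$;
\item[(3)] $b$ is a $G$-invariant Tannakian braiding on the central extension $\E$ of $\E_1$. That is, $(\E,b)$ is Tannakian, each $T_g$ is braided for $b$, and
\begin{equation}
\label{eq:compat}
b_{X,Y}=c_{X,Y},\qquad X\in\E_1,\ Y\in\E.
\end{equation}
\end{enumerate}
If there is no such datum, $\A$ is \emph{Tannakian primitive}.
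\end{definition}

\begin{remark}
\label{rem:compat}
Equation \eqref{eq:compat} is not displayed in \cite[Proposition 3.8, Definition 3.9]{GN}, but it is part of the notion used there. The proof of that proposition forms from $c$ and $b$ a trivialization of the action of $N$ on $\E$, and \eqref{eq:compat} says exactly that its component at $1\in N$ is the identity. Without \eqref{eq:compat} the bijection asserted there fails already for $G=1$ and $\C=\Rep((\mathbb Z/2\mathbb Z)^2)$, which has one maximal Tannakian subcategory but two Tannakian braidings.
\end{remark}

\section{The radical of a gauged category}
\label{sec:radical}

\subsection{Two lemmas on centralizers}

\begin{lemma}
\label{lem:test}
Let $G$ act on a braided fusion category $\C$ by braided autoequivalences, and let $\cS$ be a $G$-stable Tannakian subcategory.
\begin{enumerate}
\item[(i)] If $\cS$ centralizes a maximal $G$-stable Tannakian subcategory $\T$, then $\cS\subset\T$.
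\item[(ii)] $\cS\subset\Rad^G(\C)$ if and only if $\cS$ centralizes every $G$-stable Tannakian subcategory.
\item[(iii)] $\Rad(\C)\subset\Rad^G(\C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the tensor product $\cS\bt\T\to\cS\vee\T$ is a surjective braided functor. So $\cS\vee\T$ is Tannakian by (T1); being $G$-stable, it equals $\T$. This gives ``if'' in (ii). For ``only if'', any $G$-stable Tannakian subcategory lies in a maximal one, which is symmetric and contains $\cS$. Lastly, $\Rad(\C)$ is $G$-stable and centralizes all Tannakian subcategories, by (ii) for the trivial group. So (iii) follows from (ii).
\end{proof}

\begin{lemma}
\label{lem:two}
Let $c$ and $b$ be braidings on a fusion category $\D$, with $b$ symmetric. Then
\begin{align*}
\cL&=\{X\in\D\mid c_{X,Y}=b_{X,Y}\text{ for all }Y\in\D\},\\
\M&=\{Y\in\D\mid c_{X,Y}=b_{X,Y}\text{ for all }X\in\D\}
\end{align*}
are fusion subcategories of the same Frobenius--Perron dimension.
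\end{lemma}

\begin{proof}
The functors $X\mapsto(X,b_{-,X})$ and $Y\mapsto(Y,c_{-,Y})$ identify $\D$ with fusion subcategories $\cP$ and $\Q$ of the center $\Z(\D)$. The double braiding of these two objects is $b_{Y,X}c_{X,Y}=b_{X,Y}^{-1}c_{X,Y}$. Hence $\cL$ is identified with $\cP\cap\Q'$ and $\M$ with $\Q\cap\cP'$. Now apply \eqref{eq:dim}.
\end{proof}

\subsection{Recognizing the radical}

In this subsection $\A$ is a $G$-crossed braided fusion category, $\C=\A_1$, and $\B=\A^G$.

\begin{proposition}
\label{prop:primitive}
We have $\Rep(G)\subset\Rad(\B)$ if and only if $\A$ is Tannakian primitive.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:test}(ii) for the trivial group and \eqref{eq:cent}, the inclusion holds if and only if every Tannakian subcategory of $\B$ lies in $\C^G$.

Assume that this is so, and suppose that $(N,\E,b)$ is a datum. As $b$ is $G$-invariant, it lifts to a braiding on $\D=\E^G$, which is Tannakian by (T1). Apply Lemma~\ref{lem:two} to $b$ and the braiding $c$ of $\D\subset\B$. The two braidings agree on $\M$, so $\M$ is a Tannakian subcategory of $\B$. Therefore
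\[
\M\subset\D\cap\C^G=\E_1^G\subset\cL,
\]
the last inclusion being \eqref{eq:compat}. By equality of dimensions, $\M=\E_1^G=\cL$. In particular $\Rep(G)$ lies in both $\cL$ and $\M$, so
\[
c_{V,X}c_{X,V}=b_{V,X}b_{X,V}=\id,\qquad V\in\Rep(G),\ X\in\D.
\]
Thus $\E^G\subset\Rep(G)'=\C^G$ and $N=1$, a contradiction.

Conversely, assume that some Tannakian subcategory $\T\subset\B$ does not lie in $\C^G$. We may take $\T$ maximal. Let $\E$ be its image under the forgetful functor $\B\to\A$. This is a $G$-stable fusion subcategory, so its support $N$ is normal, and $N\neq1$. We complete $(N,\E)$ to a datum.

For $X,Y\in\T$ put
\[
b_{X,Y}=c_{X,Y}=c_{Y,X}^{-1}.
\]
The first expression is natural in $X$, and the second in $Y$, with respect to all morphisms of $\A$. So $b$ extends uniquely to direct summands, that is, to a natural isomorphism on $\E$, and identities between natural maps can be checked on objects of $\T$. In particular, $b$ is a braiding, so $N$ is Abelian, and $(\E,b)$ is Tannakian by (T1). For $(X,u),(Y,v)\in\T$, the equivariance of $c_{X,Y}$ and the naturality of $b$ give
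\[
(v_g\ot u_g)\,T_g(b_{X,Y})=b_{X,Y}\,(u_g\ot v_g)=(v_g\ot u_g)\,b_{T_gX,T_gY},
\]
so $b$ is $G$-invariant. For $Y\in\T$ we have $b_{-,Y}=c_{-,Y}$ on all of $\E$. Restricting the first variable to $\E_1$ and passing to summands of $Y$ gives \eqref{eq:compat}. Hence $\E_1$ is a $G$-stable Tannakian subcategory of $\C$.

It remains to see that $\E_1$ is maximal. Let $\F\supset\E_1$ be a $G$-stable Tannakian subcategory of $\C$ and let $\U=\F^G$, which is Tannakian by (S). Then
\[
\T\cap\U'\subset\T\cap\Rep(G)'\subset\E_1^G\subset\U
\qquad\text{and}\qquad
\U\cap\T'\subset\T,
\]
the latter by Lemma~\ref{lem:test}(i) for the trivial group. As $\T$ and $\U$ are symmetric, it follows that $\T\cap\U'=\T\cap\U=\U\cap\T'$. By \eqref{eq:dim}, $\FPdim(\F^G)=\FPdim(\T)$. This applies also with $\E_1$ in place of $\F$. So $\F^G=\E_1^G$, and $\F=\E_1$.
\end{proof}

\begin{corollary}
\label{cor:criterion}
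We have $\Rad(\B)=\Rep(G)$ if and only if $\A$ is Tannakian primitive and $\C$ is $G$-reductive. In that case $\C$ is reductive, and $\B$ is almost non-degenerate if and only if the grading of $\A$ is faithful.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:primitive} we may assume $\Rep(G)\subset\Rad(\B)$. Then each maximal Tannakian subcategory of $\B$ lies between $\Rep(G)$ and $\Rep(G)'=\C^G$. By (S), these subcategories are exactly the $\F^G$ with $\F$ maximal $G$-stable Tannakian in $\C$. Intersecting them gives $\Rad(\B)=\Rad^G(\C)^G$, which proves the first claim.

Now let $\Rad(\B)=\Rep(G)$. Lemma~\ref{lem:test}(iii) shows that $\C$ is reductive. By Lemma~\ref{lem:test}(ii), all Tannakian subcategories of $\B'$ lie in $\Rep(G)$. So by \eqref{eq:cent} the largest of them is $\Rep(G/H)$, which is trivial exactly when $H=G$.
\end{proof}

\section{The complete invariant}
\label{sec:invariant}

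\subsection{The $2$-groupoid of canonical gauging triples}

For a braided fusion category $\C$, monoidal $2$-functors $F:G\to\mathbf{Pic}(\C)$ and faithfully graded $G$-crossed braided extensions $\A$ of $\C$ form equivalent $2$-groupoids \cite[Theorem 7.12]{ENO}, \cite[Section 8.2]{DN}. As in \cite{GN}, we identify the two. A triple $(G,\C,F)$ is thus a pair $(G,\A)$, and its gauging is $\A^G$. We write $F_\B$ for the $2$-functor of $\A_\B$ when the latter is faithfully graded.

The triple is a \emph{canonical gauging triple} if $\A$ is Tannakian primitive and $\C$ is $G$-reductive. Such triples are the objects of a $2$-groupoid $\mathfrak G$, whose morphisms read as follows in terms of extensions.
\begin{itemize}
\item A $1$-morphism $(G,\A)\to(\tilde G,\tilde\A)$ is a pair $(i,\Phi)$, where $i:G\to\tilde G$ is an isomorphism and $\Phi:\A\to\tilde\A$ is an equivalence of crossed braided categories, the groups being identified by $i$. For example, $(\ad(g),T_g)$ is a $1$-automorphism.
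\item A $2$-morphism $(i,\Phi)\to(i',\Phi')$ is a pair $(g,\gamma)$, where $g\in G$ satisfies $i'=i\circ\ad(g)$ and $\gamma:\Phi T_g\to\Phi'$ is an isomorphism of crossed braided functors.
\end{itemize}
The $2$-morphisms are composed using $T_gT_h\cong T_{gh}$ and $\Phi T_g\cong T_{i(g)}\Phi$.

\begin{remark}
\label{rem:prism}
Up to the direction of arrows, \cite{GN} records $\Phi$ as an equivalence of trivial components together with a pseudo-natural isomorphism of $2$-functors. It records $\gamma$ as its restriction $\Gamma$ to the trivial component together with a commuting prism, which expresses that $\Gamma$ extends to the crossed categories; see the end of the proof of \cite[Theorem 4.18]{GN}. The extension, that is, the filling of the prism, must be counted as part of the data. For example, the pointed category of a non-degenerate quadratic form on $\mathbb Z/9\mathbb Z$ has radical $\Rep(\mathbb Z/3\mathbb Z)$ and mantle $\Vect$. Its identity functor has nine tensor automorphisms, while there are only three pairs $(g,\Gamma)$.
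\end{remark}

A $1$-morphism $(i,\Phi)$ induces a braided equivalence $\Phi^G:\A^G\to\tilde\A^{\tilde G}$ restricting to $i_*$ on $\Rep(G)$. The maps $u_g:T_g(X)\to X$, for $(X,u)\in\A^G$, form a tensor isomorphism $\epsilon_g:(T_g)^G\to\id$, which on $\Rep(G)$ is the action of $g$. The gauging $2$-functor is given by
\[
\Gaug(G,\A)=\A^G,\qquad \Gaug(i,\Phi)=\Phi^G,\qquad \Gaug(g,\gamma)=\gamma^G\circ\Phi^G(\epsilon_g)^{-1}.
\]
It respects composition of $2$-morphisms because $u_{gh}=u_gT_g(u_h)$, and because the equivariant structure of $\Phi(X)$ is obtained from the maps $\Phi(u_g)$ through $\Phi T_g\cong T_{i(g)}\Phi$.

\subsection{The $2$-equivalence}

Let $\mathfrak B$ be the $2$-groupoid formed by almost non-degenerate braided fusion categories, braided equivalences, and tensor isomorphisms.

\begin{theorem}[{\cite[Corollary 4.15, Theorem 4.18]{GN}}]
\label{thm:main}
The mantle of any braided fusion category $\B$ is $G_\B$-reductive, and hence reductive. Gauging is a $2$-equivalence $\Gaug:\mathfrak G\to\mathfrak B$ with quasi-inverse $\B\mapsto(G_\B,\Mantle(\B),F_\B)$.
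\end{theorem}

\begin{proof}
By (E) there is a canonical equivalence $(\A_\B)^{G_\B}\simeq\B$ taking $\Rep(G_\B)$ to $\Rad(\B)$. Corollary~\ref{cor:criterion} now gives the first claim. It also shows that $(G_\B,\A_\B)$ is an object of $\mathfrak G$ when $\B\in\mathfrak B$, and that each $(G,\A)\in\mathfrak G$ has $\A^G\in\mathfrak B$ and $\Rad(\A^G)=\Rep(G)$. Thus $\Gaug$ takes values in $\mathfrak B$, and $\B$ is the gauging of $(G_\B,\Mantle(\B),F_\B)$. It remains to check that $\Gaug$ is an equivalence on each groupoid of morphisms.

Let $(G,\A)$ and $(\tilde G,\tilde\A)$ be objects of $\mathfrak G$. A braided equivalence $\alpha:\A^G\to\tilde\A^{\tilde G}$ preserves radicals, so it restricts to an equivalence $\Rep(G)\to\Rep(\tilde G)$. By (T2) this restriction is isomorphic to some $i_*$. Identifying the groups by $i$, we obtain from (E) a $1$-morphism $(i,\Phi)$ with $\Phi^G\cong\alpha$.

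Let $(i,\Phi)$ and $(i',\Phi')$ be parallel $1$-morphisms, and let $\eta:\Phi^G\to\Phi'^G$ be a tensor isomorphism. By (T2), $\eta$ acts on $\Rep(G)$ as $g^{-1}$ for a unique $g\in G$, and $i'=i\circ\ad(g)$. Since $\Gaug(h,\gamma)$ acts on $\Rep(G)$ as $h^{-1}$, the equation $\Gaug(h,\gamma)=\eta$ is equivalent to
\[
h=g,\qquad \gamma^G=\eta\circ\Phi^G(\epsilon_g).
\]
The right-hand side of the last equation is a tensor isomorphism $(\Phi T_g)^G\to\Phi'^G$ that is the identity on $\Rep(G)$. By (E), there is exactly one such $\gamma$. Hence $\Gaug$ is bijective on $2$-morphisms.
\end{proof}

\begin{remark}
Faithfulness of the grading entered only through the last assertion of Corollary~\ref{cor:criterion}. The same proof therefore identifies the $2$-groupoid of \emph{all} braided fusion categories with that of the pairs $(G,\A)$ in which $\A$ is Tannakian primitive, not necessarily faithfully graded, and $\A_1$ is $G$-reductive.
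\end{remark}

\end{document}
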